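# Exact Heisenberg Scaling in Echoed Random Quantum Metrology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that a Kerr oscillator driven by random pulses and read out by an echo comes close to Heisenberg scaling, with a fitted exponent of 1.95. Here we solve this protocol in the strong-drive limit. We prove that the exponent is exactly 2, with high probability, for every pulse duration and every number of pulses. For long sequences the Fisher information converges to $4[\Gamma(1/3)/\Gamma(2/3)^2-1]\langle\hat n\rangle^2\approx1.844\langle\hat n\rangle^2$. This coefficient depends on neither the realization nor the distribution of the pulses. We also obtain the limiting echo signal under photon loss. Heisenberg scaling survives for any fixed number of lost photons, with a coefficient that falls at least as fast as a stretched exponential in that number.

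***Introduction.—*** Quantum probes can raise the Fisher information of a phase from the standard quantum limit $4\langle\hat n\rangle$ to the Heisenberg scaling $\langle\hat n\rangle^2$ [1]. Such probes need not be engineered, since Haar-random symmetric states already reach this scaling [2]. An echo then converts their sensitivity into a simple signal [3–5].

The difficulty is to show that a physical random drive produces such a probe. Liu *et al.* [6] proposed driving a Kerr mode with random pulses. Their simulations gave the fit $2.17\langle\hat n\rangle^{1.95}$, with an exponent that dropped to 1.36 under loss. For spins, Bringewatt *et al.* [7] derived Heisenberg scaling for Haar-random probes, and studied random twisting circuits numerically and through a Brownian model. The Haar calculation does not apply to the Kerr mode, whose Hilbert space is infinite and whose photon statistics are set by the drive.

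Here we derive the exponent, the coefficient and the loss dependence from the Hamiltonian of Ref. [6]. The obstacle is that each pulse lasts a fixed fraction of the quantum revival time, far beyond the range of Egorov's theorem. Semiclassical results for integrable systems at such times typically average over time [8]. We instead keep the duration fixed and show that the randomness of the amplitude suppresses the surviving coherences.

***Randomly driven Kerr echo.—*** The mode starts in vacuum and receives $K$ pulses of duration $\tau$, so that $T=K\tau$. During pulse $j$,

$$\hat H=\chi\hat n^2+\epsilon\,(v_j\hat a^\dagger+\bar v_j\hat a).\tag{1}$$

The $v_j\in\mathbb C$ are independent and identically distributed, with bounded support, a density, and variance $\sigma^2=\mathbb E|v-\mathbb Ev|^2$. Quadratures uniform in $[-\epsilon,\epsilon]$ give $\sigma^2=2/3$.

The probe acquires the phase $e^{-i\theta\hat n}$, evolves under $-\hat H(T-t)$, and is found in vacuum with probability $p_0(\theta)$. Depolarizing readout noise, without Fock truncation, multiplies $p_0$ by $1-\epsilon_{\rm dp}$, where $0\le\epsilon_{\rm dp}<1$. The classical Fisher information is

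$$I_{\rm c}(\theta)=\frac{p_0'(\theta)^2}{p_0(\theta)[1-p_0(\theta)]},\qquad I_{\max}=\sup_\theta I_{\rm c}(\theta).$$

Throughout, $\chi\tau>0$ is arbitrary and fixed. Brackets denote expectations in the probe for one realization of the pulses. All proofs are in the Supplementary Material.

***Statistical universality.—*** We begin without photon loss.

**Result 1.** *Fix $K\ge1$, $\epsilon_{\rm dp}$ and $\delta>0$. There are $c,C>0$ such that, for all sufficiently large $\epsilon/\chi$, with probability at least $1-\delta$,*

$$c\,(\epsilon/\chi)^{2/3}\le\langle\hat n\rangle\le C\,(\epsilon/\chi)^{2/3},\qquad c\,\langle\hat n\rangle^2\le I_{\max}\le C\,\langle\hat n\rangle^2 .$$

For long sequences the coefficient stops fluctuating. Define

$$n_*=\left(\frac{9\sigma^2K\epsilon^2}{2\chi^2}\right)^{1/3}.$$

We write $A\rightsquigarrow a$ when $\lim_{K\to\infty}\limsup_{\epsilon/\chi\to\infty}\Pr(|A-a|>\delta)=0$ for every $\delta>0$.

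**Result 2.** *For every bounded continuous $F$, and for $F(r)=r$ and $F(r)=r^2$,*

$$\langle F(\hat n/n_*)\rangle\rightsquigarrow\frac{3}{\Gamma(1/3)}\int_0^\infty F(r)\,e^{-r^3}\,dr.\tag{2}$$

*In particular $\langle\hat n\rangle/n_*\rightsquigarrow\Gamma(2/3)/\Gamma(1/3)$. For $\epsilon_{\rm dp}=0$,*

$$\frac{I_{\max}}{\langle\hat n\rangle^2}\rightsquigarrow C_*=4\left[\frac{\Gamma(1/3)}{\Gamma(2/3)^2}-1\right]\approx1.844 .\tag{3}$$

The mechanism is that each pulse after the first spreads the state uniformly along the classical orbits of its Hamiltonian. Switching pulses makes the photon number diffuse, with a diffusion coefficient proportional to $1/n$. This diffusion law and related Bessel limits are familiar from classical stochastic acceleration [9,10].

These formulas can be compared with Ref. [6] without fitting parameters, taking $\sigma^2=2/3$ and $\chi\tau=0.1$.

| Quantity | Limit formula | Ref. [6] |
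|---|---|---|
| $I_{\max}/\langle\hat n\rangle^2$ | 1.844 (ideal readout) | fit: 1.84 at $\langle\hat n\rangle=27$, 1.72 at 100 |
| $\langle\hat n\rangle$ at $\epsilon/\chi=100$, $K=20$ | 43 | 27 (one sample) |
| $\langle\hat n\rangle$ at $\epsilon/\chi=400$, $K=20$ | 107 | about 100 |
| $I_{\max}/4\langle\hat n\rangle$ at $\epsilon/\chi=10^3$, $K=30$ | 104 (ideal readout) | about 90 |

The second row indicates that finite-size corrections can be substantial at weak drive.

***Resilience to photon loss.—*** We now add the dissipator $\kappa(\hat a\rho\hat a^\dagger-\frac12\{\hat n,\rho\})$ to both preparation and echo, as in Ref. [6]. We hold $\lambda=\kappa Tn_*$ fixed, which fixes the scale of the number of lost photons. Let $X_t$ solve

$$dX_t=\tfrac13\,dt+\sqrt{2X_t}\,dB_t,\qquad X_0=0,\tag{4}$$

so that $2X$ is a squared Bessel process of dimension $2/3$. Define

$$S(x)=(1-\epsilon_{\rm dp})\left|\mathbb E\,e^{-\lambda\int_0^1X_t^{1/3}dt-ixX_1^{1/3}}\right|^2,\qquad Z(\lambda)=\mathbb E\,e^{-\lambda\int_0^1X_t^{1/3}dt}.$$

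**Result 3.** *For every $\lambda\ge0$, Eq. (2) still holds and $p_0(x/n_*)\rightsquigarrow S(x)$. Whenever $0<S(x)<1$,*

$$\frac{I_{\rm c}(x/n_*)}{n_*^2}\rightsquigarrow\frac{S'(x)^2}{S(x)[1-S(x)]},\tag{5}$$

*and the right side is positive for some $x$. Conversely, for every $\delta>0$, with probability tending to one in the same limit,*

$$\frac{I_{\max}}{\langle\hat n\rangle^2}\le2C_*Z(\lambda)+\delta,\qquad Z(\lambda)\le Z(1)^{\lfloor\lambda^{3/4}\rfloor},\quad Z(1)<1.\tag{6}$$

Loss thus changes the coefficient and leaves the exponent at 2. At fixed $\kappa$, however, $\lambda$ grows with the photon number. This indicates that the reduced exponents fitted in Ref. [6] describe a crossover. Since $n_*$ does not depend on $\tau$, shorter pulses reduce $\lambda$ at no cost in photon number.

***Conclusions.—*** Echoed random metrology attains exact Heisenberg scaling, with an explicit universal coefficient and an explicit loss law. The results are asymptotic, and we obtain no convergence rates. They assume exact reversal of the Hamiltonian. Mismatched pulses, two-photon driving and the limit at fixed $\kappa$ are not treated here.

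## Supplementary Material

### A. Scaling and semiclassical tools

Set
$$h=(\chi/\epsilon)^{2/3},\qquad b=\sqrt h\,\hat a,\qquad s=\chi\tau,\qquad \ell=\kappa/(\chi h).$$
Then $\hat H=\chi h^{-2}P_v$, where $P_v=(b^\dagger b)^2+vb^\dagger+\bar vb$. The Weyl symbol of $P_v$ is $E_v(z)-h|z|^2$, with
$$E_v(z)=|z|^4+2\operatorname{Re}(\bar vz).$$

With time measured in units of $1/\chi$, observables evolve under
$$\mathcal LA=\frac{i}{h^2}[P_v,A]+\ell\left(\eta\,b^\dagger Ab-\tfrac12\{b^\dagger b,A\}\right).$$
The choice $\eta=1$ gives the lossy state $\rho$. The choice $\eta=0$ gives the unnormalized no-jump vector $\psi$, which satisfies $|\psi\rangle\langle\psi|\le\rho$. In both cases $e^{t\mathcal L}$ is a contraction in operator norm. In Secs. B–D, $K,s,\ell$ are fixed and $h\to0$.

We use three standard facts about Weyl quantization [11]. Symbols are smooth and compactly supported. Errors are in operator norm and are uniform over compact smooth families.

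1. Products have local expansions in $h$, with $\mathrm{Op}(f)\mathrm{Op}(g)=\mathrm{Op}(fg)+O(h)$ and $\frac ih[\mathrm{Op}f,\mathrm{Op}g]=\mathrm{Op}\{f,g\}+O(h^2)$. One factor may be a polynomial.
2. For $F\in C_c^\infty(\mathbb R)$, $F(P_v)$ has such an expansion. Its leading symbol is $F(E_v)$, and all its terms are supported in the support of $F(E_v)$.
3. (Egorov.) Let $Q$ be $P_v$, or self-adjoint with a compactly supported symbol. Let its leading symbol be $q$, with Hamiltonian flow $\Phi_q$. For bounded $y$, $e^{iyQ/h}\mathrm{Op}(f)e^{-iyQ/h}=\mathrm{Op}(f\circ\Phi_q^y)+O(h)$.

We write $\rho\to\mu$ if $\operatorname{tr}[\rho\,\mathrm{Op}f]\to\int f\,d\mu$ for all $f\in C_c^\infty$. Every sequence of states has a subsequence converging to a positive measure.

The operators $1+P_v^2$ and $1+(b^\dagger b)^4$ are comparable, uniformly in $v$ and $h\le1$. The Hamiltonian conserves $P_v^2$. The $\eta=1$ dissipator maps $P_v^2$ to a polynomial of degree at most 8 with bounded coefficients. Grönwall's inequality therefore gives
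$$\operatorname{tr}[\rho\,(b^\dagger b)^4]\le C_K\tag{S1}$$
at all times. Consequently, $\rho\to\mu$ implies convergence of the law of $h\hat n$, and of its first two moments, to those of $|z|^2$ under $\mu$.

### B. Classical orbits

For $v\ne0$, the function $E_v$ is convex and coercive, with a single critical point $z_*(v)$. Every other point lies on a closed analytic orbit of
$$i\dot z=2|z|^2z+v.$$
Let $\omega(E)>0$ be the frequency, which is analytic in $E$. Let $\varphi$ be the angle variable, measured from the ray that runs from $z_*$ through the origin. We write $[f]$ for the time average of $f$ over an orbit, and $\nu(E)=[\,|z|^2]$. The Markov kernel $\Pi_v$ replaces a point by a point of its orbit, uniform in $\varphi$.

The orbit through the origin is $\mathcal C(v)=\{E_v=0\}$. We claim that
$$\omega'(0)=0,\qquad \gamma:=\tfrac12|v|^2\omega''(0)\ne0,\tag{S2}$$
with $\gamma$ independent of $v$. The vacuum thus sits at a zero-dispersion point in the sense of Ref. [12].

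By scaling and rotation it suffices to take $v=1$. Then $y=|z|^2$ obeys $\dot y^2=4y-(E-y^2)^2$. The period is
$$\mathcal T(E)=\oint\frac{dy}{\sqrt{4y-(E-y^2)^2}},$$
where the contour encloses the two real zeros. For half-integer $m$, analytic continuation of the beta integral gives
$$\oint y^a(4y-y^4)^{-m}dy=\tfrac23\,4^{(a+1-4m)/3}B\!\left(\tfrac{a+1-m}{3},1-m\right).$$
Differentiating under the contour yields $\mathcal T'(0)\propto B(\frac12,-\frac12)=0$ and
$$\mathcal T''(0)=\tfrac23\,4^{-5/3}\left[B(-\tfrac16,-\tfrac12)+3B(\tfrac56,-\tfrac32)\right]=\tfrac{32}3\,4^{-5/3}\,\frac{\sqrt\pi\,\Gamma(5/6)}{\Gamma(-2/3)}\neq0 .$$
This proves (S2).

For an integer $k\ne0$, define
$$q=ks\,\omega(E_v),\qquad D=|v|\,\partial_{|v|},\qquad f^\pm=\int_0^1(Dq)\circ\Phi_q^{\pm y}\,dy .$$
Call a measure *regular* if, for almost every $v$ and all $k\neq0$, it gives no mass to $z_*(v)$ or to any level set of $f^+$.

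**Lemma 1.** *Absolutely continuous measures are regular. For almost every $v_1$, so is every nonatomic measure on $\mathcal C(v_1)$.*

*Proof.* The function $f^+$ is analytic on $\mathbb C\setminus\{z_*\}$. We show that it is not constant.

Under $(z,v)\mapsto(\alpha z,\alpha^3v)$, $q$ scales as $\alpha^2$. Hence $3Dq+z\cdot\nabla q=2q$. Let $J$ be the area enclosed by an orbit, divided by $\pi$. The divergence theorem gives $[z\cdot\nabla J]=2J$, so
$$[f^+]=[Dq]=\tfrac23\,(q-J\partial_Jq).$$
The $J$-derivative of this expression is $-\frac23J\partial_J^2q$, which is nonzero on $\mathcal C(v)$ by (S2). Thus $f^+$ is nonconstant and its level sets are Lebesgue null. This proves the first claim.

For the second, fix $v$ and $k$. In polar coordinates, $\mathcal C(v_1)$ is the curve $r^3=-2\operatorname{Re}(\bar v_1e^{i\beta})$. Along each direction $\beta$ with $r>0$, the radius has a density when $v_1$ is random. By Fubini's theorem, for almost every $v_1$ the curve is not contained in the null set $\{f^+=f^+(0)\}$. It also avoids $z_*(v)$ almost surely.

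Since the curve contains $0$, the restriction of $f^+$ to it is then analytic and nonconstant, and so has finite level sets. A second use of Fubini's theorem exchanges the roles of $v$ and $v_1$. ∎

### C. A single pulse

Let $v$ range over a small disc not containing $0$. Let $g\in C_c^\infty(\mathbb R)$ be supported above $\min E_v$ for every $v$ in the disc. Functions such as $\omega$ are cut off smoothly outside a neighborhood of $\operatorname{supp}g$.

**Lemma 2.** *For each integer $k$ there is a function $c_k(E)$, smooth in $(E,v)$, such that*
$$e^{s\mathcal L}\,\mathrm{Op}\big(e^{ik\varphi}g(E_v)\big)=\mathrm{Op}\big(e^{ik\varphi}(gc_k)(E_v)\big)\,e^{iks\,\omega(P_v)/h}+O(h).\tag{S3}$$
*Here $c_0=e^{-(1-\eta)\ell s\nu}$. At $E=0$, $c_k$ equals its lossless value multiplied by $c_0$.*

*Proof.* Take $a_0=e^{ik\varphi}$ near the orbits with energy in $\operatorname{supp}g$, and try
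$$A(t)=\mathrm{Op}\big(a_0+ha_1(t)\big)\,(g\,c^{t})(P_v)\,e^{ikt\,\omega(P_v)/h},\qquad c^{0}=1.$$
By Egorov's theorem, up to $O(h)$, the dissipator multiplies the leading symbol by $\ell m_t$, where
$$m_t=\eta\,\bar z\,z_t-\tfrac12\left(|z|^2+|z_t|^2\right),\qquad z_t=z\circ\Phi^{kt}_{\omega(E_v)} .$$

Now expand $\dot A-\mathcal LA$ in $h$. The order $h^{-1}$ vanishes because $\partial_\varphi a_0=ika_0$ on these orbits. The order $h^0$ vanishes if
$$\omega\,(\partial_\varphi-ik)\,a_1=\left(\partial_t\ln c^{t}-\ell m_t\right)a_0+r .$$
The smooth function $r$ collects the first corrections in facts 1 and 2. It is independent of $t,\ell,\eta$ and $a_1$, and it vanishes on these orbits when $k=0$.

Choose $\partial_t\ln c^{t}=\ell[m_t]-[re^{-ik\varphi}]$. This removes the $k$th Fourier coefficient of the right side. The remaining coefficients determine a smooth $a_1$, since $\omega>0$.

Hence $\dot A-\mathcal LA=O(h)$ on $[0,s]$. Duhamel's formula and contractivity give (S3) with $c_k=c^{s}$. Finally, $z_t=z$ when $k=0$, and also on $E=0$ by (S2). In both cases $m_t=-(1-\eta)|z|^2$. ∎

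The next lemma is the central step. Oscillation in a perturbation parameter has been used before to bound deformed eigenfunctions [13]. Here we apply it to two copies of the state.

**Lemma 3.** *Let $\rho\to\mu$, where $\rho$ is independent of $v$, has trace at most 1 and obeys (S1), and $\mu$ is regular. Then the state after a pulse with random $v$ converges in probability to $e^{-(1-\eta)\ell s\nu}\,\mu\Pi_v$.*

*Proof.* Equation (S3) with $k=0$ gives the stated energy distribution away from $z_*$. For $\eta=1$ this accounts for all the mass, so none accumulates at $z_*$. The same follows for $\eta=0$, because that output is dominated by the $\eta=1$ output. It remains to show that the Fourier modes with $k\ne0$ vanish.

By fact 2, up to $O(h)$, the right side of (S3) is $B=\mathrm{Op}(\alpha)e^{iQ/h}$. Here $Q=\mathrm{Op}(q+hq_1)$ is self-adjoint, and all symbols are smooth in $v$. Egorov's theorem gives $B^\dagger=\mathrm{Op}(\alpha')e^{-iQ/h}+O(h)$ for another symbol $\alpha'$. Therefore
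$$|\operatorname{tr}\rho B|^2=\operatorname{tr}\big[(\rho\otimes\rho)\,\mathrm{Op}(\alpha\otimes\alpha')\,\mathcal U\big]+O(h),\qquad\mathcal U=e^{iQ/h}\otimes e^{-iQ/h}.$$
Duhamel's formula and Egorov's theorem also give
$$hD\,\mathcal U=i\,\mathrm{Op}(\Delta)\,\mathcal U+O(h),\qquad\Delta(z,z')=f^+(z)-f^-(z').$$

Integrate $|\operatorname{tr}\rho B|^2$ against a smooth nonnegative weight in $v$, supported in the disc. Split $\alpha\otimes\alpha'$ smoothly into a part supported in $|\Delta|\ge\delta$ and a part supported in $|\Delta|\le2\delta$.

The first part equals $\Delta$ times a smooth compactly supported symbol. Since $\rho$ is independent of $v$, integration by parts in $\ln|v|$ makes its contribution $O_\delta(h)$.

For the second part, the Cauchy–Schwarz inequality and unitarity of $\mathcal U$ bound the limit superior by
$$C\int d^2v\left(\iint_{|\Delta|\le2\delta}|\alpha\otimes\alpha'|^2\,d\mu\,d\mu\right)^{1/2}.$$
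For each $z'$, the condition $\Delta=0$ confines $z$ to a level set of $f^+$. By regularity, the bound tends to zero as $\delta\to0$.

Thus each nonzero Fourier mode vanishes in probability. Countably many choices of disc, $g$ and $k$ determine the limiting measure. ∎

The first pulse needs a separate argument, because the vacuum is concentrated at a point.

**Lemma 4.** *After the first pulse, $\rho$ is asymptotic to the measure $\mu_1^\vartheta$ on $\mathcal C(v_1)$ under which*
$$\varphi=\vartheta+s\gamma\,\xi^2\pmod{2\pi}.$$
*Here $\xi$ is a standard normal variable and $\vartheta=\vartheta(v_1,h)$. The no-jump state has the same asymptotic measure, multiplied by $e^{-\ell s\nu(0)}$.*

*Proof.* Equation (S3) with $k=0$ concentrates the state on $E=0$. First take $\ell=0$ and $g(0)=1$, and regard all operators as acting on one fixed Fock space.

As $h\to0$, $\mathrm{Op}(f)\to f(0)$ strongly. Also, $P_v/\sqrt h$ converges to $v\hat a^\dagger+\bar v\hat a=:|v|\hat x$ on finite Fock vectors. These form a core, so the convergence holds in the strong resolvent sense. By (S2),
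$$e^{is[\omega(P_v)-\omega(0)]/h}\to e^{is\gamma\hat x^2}\quad\text{strongly}.$$

Let $W$ be the left side of (S3) for $k=1$. It follows that $e^{-is\omega(0)/h}W\to c_1(0)e^{is\gamma\hat x^2}$ strongly. Since $\|W|0\rangle\|\to1$, we have $|c_1(0)|=1$.

Up to $O(h)$, the power $W^k$ is the evolution of $\mathrm{Op}(e^{ik\varphi}g(E_v)^k)$. In the vacuum, $\hat x$ is standard normal. This gives all Fourier coefficients of the stated law, with $\vartheta=s\omega(0)/h+\arg c_1(0)$. By Lemma 2, loss multiplies every coefficient by the same factor $c_0(0)$. ∎

### D. Finite pulse sequences

Given the pulses, define a classical chain by $z_1\sim\mu_1^\vartheta$ and $z_j\sim\Pi_{v_j}(z_{j-1},\cdot)$. Write $E_j=E_{v_j}(z_j)$, let $\nu_j$ be the average of $|z|^2$ over the $j$th orbit, and let $\mu_j^\vartheta$ be the law of $z_j$.

**Proposition.** *For every $f\in C_c^\infty$, in probability as $h\to0$,*
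$$\operatorname{tr}[\rho\,\mathrm{Op}f]-\mathbb E_z f(z_K)\to0,\qquad\langle\psi|\mathrm{Op}f|\psi\rangle-\mathbb E_z\big[e^{-\ell s\sum_j\nu_j}f(z_K)\big]\to0.$$
*Here $\mathbb E_z$ averages over the chain at fixed pulses. For $K\ge2$, the last pulse may be given any other fixed positive duration, with its weight changed accordingly.*

*Proof.* Since $\gamma\ne0$, $\mu_1^\vartheta$ has a density in $\varphi$ and is continuous in $\vartheta$ in total variation. On $\mathcal C(v_1)$, the function $E_{v_2}=2\operatorname{Re}[(\bar v_2-\bar v_1)z]$ is analytic and almost surely nonconstant. Thus $E_2$ has a density, and $\mu_j^\vartheta$ is absolutely continuous for all $j\ge2$. By Lemma 1, these measures and their weighted versions are almost surely regular.

Fix such a $v_1$. Any sequence $h\to0$ has a subsequence along which $\vartheta$ converges modulo $2\pi$, and Lemma 4 starts the induction.

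Suppose convergence in probability holds after $j$ pulses. Along a further subsequence it holds for almost every $(v_2,\dots,v_j)$. Lemma 3 and dominated convergence then give it after $j+1$ pulses. Finally, integrate over $v_1$. The lemmas hold for every $s>0$, which gives the last assertion. ∎

*Proof of Result 1.* For almost every pulse sequence, $|z_K|^2$ is bounded and has positive mean and variance. Both depend continuously on $\vartheta$, so they are bounded above and below uniformly in $\vartheta$. The Proposition and (S1) then give the bounds on $\langle\hat n\rangle$. They also give the upper bound on $I_{\max}$, which cannot exceed the quantum Fisher information $4\operatorname{Var}\hat n$.

Without loss, $p_0(hx)=(1-\epsilon_{\rm dp})|\langle e^{-ixh\hat n}\rangle|^2$. Its $x$-derivative is asymptotic to that of $(1-\epsilon_{\rm dp})|\mathbb E_ze^{-ix|z_K|^2}|^2$. For a small $x>0$, the latter derivative is bounded away from zero uniformly in $\vartheta$. The inequality $I_{\rm c}\ge4p_0'^2$ gives the lower bound.

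Choosing constants that work outside a set of pulse sequences of probability less than $\delta$ completes the proof. ∎

### E. Long pulse sequences

Set $Y_j=\max(E_j,0)^{3/2}$ and $N_K=9\sigma^2K/2=(hn_*)^3$.

**Lemma 5.** *For any offsets $\vartheta=\vartheta_K(v_1)$, the conditional law of $(Y_{\lceil tK\rceil}/N_K)_{0<t\le1}$ given the pulses converges in probability to the law of $X$ in Eq. (4). Moreover, $\mathbb E_zY_j^m\le C_mj^m$ for each positive integer $m$.*

*Proof.* **Increments.** Put $w_j=v_{j+1}-v_j$, so that $E_{j+1}-E_j=2\operatorname{Re}(\bar w_jz_j)$.

For large $E$, we have $|z|^2=\sqrt E+O(E^{-1/4})$ on the orbit. The polar angle moves at speed $2\sqrt E\,(1+O(E^{-3/4}))$. Hence $[z^2]=O(E^{-1/4})$ and $[\bar z^{-2}]=O(E^{-5/4})$.

The equation of motion implies
$$\frac{d}{dt}\frac1{\bar z}=-i\left(2z+\frac{\bar v}{\bar z^2}\right).$$
Averaging over the orbit gives
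$$[z]=-\tfrac12\bar v\,[\bar z^{-2}]=O(E^{-5/4}).\tag{S4}$$

Write $\Delta Y=Y_{j+1}-Y_j$. Taylor expansion of $E^{3/2}$ now gives, conditionally on $E_j$ and for $j\ge2$,
$$\begin{aligned}\mathbb E_z\,\Delta Y&=\tfrac34|w_j|^2+O\big((1+Y_j)^{-1/2}\big),\\ \mathbb E_z\,(\Delta Y)^2&=\tfrac92|w_j|^2\,Y_j+O\big((1+Y_j)^{1/2}\big),\end{aligned}\tag{S5}$$
together with $|\Delta Y|\le C(1+Y_j)^{1/2}$. These bounds also hold at bounded energy, because the pulses are bounded. The increment of $\mathbb E_z(1+Y_j)^m$ is therefore at most $C\,\mathbb E_z(1+Y_j)^{m-1}$, and the moment bound follows by induction.

**Time spent at low energy.** After averaging over the pulses, $z_j$ is a Markov chain with kernel $\bar\Pi=\mathbb E\,\Pi_v$. Each $\Pi_v$ is an orthogonal projection on $L^2(\mathbb C)$, so $0\le\bar\Pi\le1$.

A fixed vector of $\bar\Pi$ is fixed by almost every $\Pi_v$. It is therefore a function of $E_v$, and also of $E_{v'}$, for some $v'\ne v$. Every orbit of $E_v$ contains a point where $(E_v,E_{v'})$ are local coordinates. The function is thus locally constant in energy, hence constant, hence zero. By the spectral theorem, $\bar\Pi^j\to0$ strongly.

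Suppose first that $z_1$ is uniform in angle on $\mathcal C(v_1)$. Then $z_2$ has a density, and approximating it in $L^1$ by an $L^2$ function gives $\Pr(Y_j\le R)\to0$ for every $R$.

Up to an arbitrarily small mass, $\mu_1^\vartheta$ is dominated by a fixed multiple of the uniform measure, uniformly in $\vartheta$. The same conclusion therefore holds uniformly in the offsets. Hence
$$K^{-1}\sum_{j\le K}\mathbb E_z(1+Y_j)^{-1/2}\to0\quad\text{in probability}.\tag{S6}$$

**Diffusion limit.** Pass to a subsequence along which (S6) holds almost surely. The strong law gives $(2\sigma^2K)^{-1}\sum_{j\le tK}|w_j|^2\to t$, uniformly in $t\le1$. Fix a pulse sequence with both properties, and use this sum as the clock.

By (S5) and (S6), the accumulated drift of $Y/N_K$ converges to $t/3$. Its predictable quadratic variation differs from $2\int(Y/N_K)\,dt$ by a quantity tending to zero. Its jumps are $O(K^{-1/2})$ until it leaves any bounded interval.

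These conditions imply weak convergence whenever the limiting martingale problem is well posed [14, Theorem 7.4.1]. That holds for Eq. (4) [15]. The clock converges uniformly to $t$, so the claim follows. ∎

*Proof of Result 2.* Both $|z_j|^2$ and $\nu_j$ equal $Y_j^{1/3}+O(1)$. The Proposition and Lemma 5 therefore show that the law of $\hat n/n_*$, with its first two moments, converges to that of $X_1^{1/3}$. The arbitrary offsets in Lemma 5 justify taking the limit superior over $h$ first.

The variable $X_1$ has density $x^{-2/3}e^{-x}/\Gamma(1/3)$ [15]. This gives Eq. (2) and
$$\mathbb E\,X_1^{m/3}=\frac{\Gamma((m+1)/3)}{\Gamma(1/3)}.$$
Without noise, $p_0=1-\theta^2\operatorname{Var}\hat n+O(\theta^4)$. Thus $I_{\rm c}\to4\operatorname{Var}\hat n$ as $\theta\to0$, which saturates the quantum bound, as in Ref. [4]. The moments with $m=1,2$ give Eq. (3). ∎

### F. Photon loss

The first limit in the Proposition does not depend on $\ell$. Hence Eq. (2) also holds with loss.

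Apart from the readout factor, $p_0=\operatorname{tr}[M\rho_\theta]$, where $\rho_\theta=e^{-i\theta\hat n}\rho\,e^{i\theta\hat n}$ and $M$ is the vacuum projector evolved by the adjoint of the echo. This $M$ evolves forward from $|0\rangle\langle0|$ under the same no-jump dynamics as $\rho$, with jump operator $b^\dagger$ in place of $b$. Consequently,
$$\rho=|\psi\rangle\langle\psi|+\rho^{\rm j},\qquad M=|\psi\rangle\langle\psi|+M^{\rm j},$$
where $\rho^{\rm j},M^{\rm j}\ge0$, $M\le1$ and $\operatorname{tr}M=e^{\kappa T}$. Both evolutions have norm at most $e^{\kappa T}$, in operator norm and in trace norm. Note that $\kappa T=\lambda/n_*\to0$.

**Lemma 6.** *The operator norms obey $\|\rho^{\rm j}\|+\|M^{\rm j}\|\rightsquigarrow0$.*

*Proof.* Sort trajectories by the time of their first jump:
$$\rho^{\rm j}=\ell\int_0^{Ks}\mathcal E_t\big(|b\psi_t\rangle\langle b\psi_t|\big)\,dt,$$
where $\mathcal E_t$ is the remaining lossy evolution. The first pulse contributes at most $C\ell s$.

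Within a later pulse, replace $t$ by $t+hy$ and average over $y\in[0,L]$, with $L$ fixed. This changes the integral by $O(hL)$. By (S1), loss during the additional interval is also negligible in trace norm.

With $b_y=e^{iyP_v/h}\,b\,e^{-iyP_v/h}$, the averaged integrand is therefore $\mathcal E_t(G_t)+o(1)$, where
$$G_t=\frac1L\int_0^L|b_y\psi_t\rangle\langle b_y\psi_t|\,dy,\qquad\|G_t\|^2\le\frac1{L^2}\iint|\langle b_y\psi_t|b_{y'}\psi_t\rangle|^2\,dy\,dy'.$$

By the Proposition, for each fixed $t$ inside the pulse, the asymptotic measure $\tilde\mu$ of $\psi_t$ is uniform on orbits and has an energy density. As before, we pass to subsequences along which $\vartheta$ converges. Expand $z=\sum_l\zeta_l(E)e^{il\varphi}$. Egorov's theorem and (S1) show that the overlap converges in probability to
$$\sum_l\int|\zeta_l(E)|^2e^{il\omega(E)(y'-y)}\,d\tilde\mu .$$

Since $\omega$ is analytic and nonconstant, the spectral measure of this function can have an atom only at frequency zero. The mass of that atom is $\int|[z]|^2d\tilde\mu$, which is uniformly bounded by (S4). Wiener's theorem states that the mean square of the Fourier transform tends to the sum of the squared atoms.

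Letting $h\to0$ and then $L\to\infty$ therefore gives, in probability,
$$\|\rho^{\rm j}\|\le C\ell sK+o(1)=C\lambda N_K^{-1/3}+o(1),$$
with $C$ independent of $K$. The same argument with $b^\dagger$ bounds $\|M^{\rm j}\|$. ∎

*Proof of Result 3.* We have
$$\operatorname{tr}[M\rho_\theta]=|\langle\psi|e^{-i\theta\hat n}|\psi\rangle|^2+R(\theta),\qquad0\le R\le e^{\kappa T}\|\rho^{\rm j}\|+\|M^{\rm j}\|.$$
For positive $M',\rho'$ and any real $m$, the Cauchy–Schwarz inequality gives
$$\big|\partial_\theta\operatorname{tr}[M'\rho'_\theta]\big|^2\le4\,\|M'\|\operatorname{tr}[M'\rho'_\theta]\,\operatorname{tr}[\rho'(\hat n-m)^2].\tag{S7}$$
Apply this to the two terms of $R$, namely $(M',\rho')=(M,\rho^{\rm j})$ and $(M^{\rm j},|\psi\rangle\langle\psi|)$. It gives $|R'|\le4\sqrt{R\langle\hat n^2\rangle}$. By Lemma 6, both $R$ and $R'/n_*$ vanish in the limit.

By Lemma 5, the exponent in the no-jump weight,
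$$\ell s\sum_j\nu_j=\frac\lambda K\sum_j\frac{\nu_j}{N_K^{1/3}},$$
converges in law to $\lambda\int_0^1X_t^{1/3}dt$, jointly with the endpoint. The Proposition and the moment bounds now give convergence of $p_0(x/n_*)$ to $S(x)$, and of its $x$-derivative to $S'(x)$. This proves Eq. (5).

We have $S(0)>0$, while $S(x)\to0$ as $x\to\infty$ by the Riemann–Lebesgue lemma. The right side of Eq. (5) is therefore positive somewhere.

For the converse, take $M'=(1-\epsilon_{\rm dp})M$, $\rho'=\rho$ and $m=\langle\hat n\rangle$ in (S7). Combined with the quantum bound, this gives
$$I_{\max}\le4\operatorname{Var}\hat n\;\min\left\{1,\frac{\|M\|}{1-\|M\|}\right\}\le8\,\|M\|\operatorname{Var}\hat n .$$
Since $\|M\|\le\|\psi\|^2+\|M^{\rm j}\|\rightsquigarrow Z(\lambda)$, the first inequality in Eq. (6) follows.

Finally, $X_{ct}$ and $cX_t$ have the same law as processes, so
$$Z(\lambda)=\mathbb E\exp\Big(-\int_0^{\lambda^{3/4}}X_t^{1/3}dt\Big).$$
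A squared Bessel process started above zero dominates one started at zero [15]. Applying the Markov property at integer times gives $Z(\lambda)\le Z(1)^{\lfloor\lambda^{3/4}\rfloor}$. We have $Z(1)<1$ because $X$ is not identically zero. ∎

## References

[1] V. Giovannetti, S. Lloyd, and L. Maccone, Nat. Photonics **5**, 222 (2011).

[2] M. Oszmaniec *et al.*, Phys. Rev. X **6**, 041044 (2016).

[3] E. Davis, G. Bentsen, and M. Schleier-Smith, Phys. Rev. Lett. **116**, 053601 (2016).

[4] T. Macrì, A. Smerzi, and L. Pezzè, Phys. Rev. A **94**, 010102(R) (2016).

[5] B. Kobrin *et al.*, "A universal protocol for quantum-enhanced sensing via information scrambling," arXiv:2411.12794.

[6] D.-S. Liu *et al.*, "Echoed random quantum metrology," arXiv:2601.16026.

[7] J. Bringewatt *et al.*, "Butterfly echo protocol for axis-agnostic Heisenberg-limited metrology," arXiv:2602.23332.

[8] N. Anantharaman, C. Fermanian-Kammerer, and F. Macià, "Semiclassical completely integrable systems: long-time dynamics and observability via two-microlocal Wigner measures," arXiv:1403.6088.

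[9] E. Arvedson, M. Wilkinson, B. Mehlig, and K. Nakamura, Phys. Rev. Lett. **96**, 030601 (2006).

[10] E. Soret and S. De Bièvre, Stochastic Process. Appl. **125**, 2752 (2015).

[11] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999); M. Zworski, *Semiclassical Analysis* (AMS, 2012).

[12] S. M. Soskin, R. Mannella, and P. V. E. McClintock, Phys. Rep. **373**, 247 (2003).

[13] S. Eswarathasan and J. A. Toth, Ann. Henri Poincaré **14**, 611 (2013).

[14] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).

[15] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Chaps. IX and XI.
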